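# The first-order convergence law fails for 4321-avoiding permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braunfeld and Kukla conjectured that every proper permutation class satisfies a first-order convergence law. We disprove this conjecture. For every $k\ge4$ there is a first-order sentence whose probability, for a uniformly random permutation with no decreasing subsequence of length $k$, oscillates between $\varepsilon$ and $1-\varepsilon$. Together with a theorem of Özdemir, this shows that the class avoiding a monotone pattern has a convergence law exactly when the pattern has length at most three. For $k\ge4$ it is also undecidable whether the probability of a given sentence converges.

## 1. Introduction

We view a permutation as a finite set of points in the plane, ordered by each of the two coordinates. A *sentence* is a first-order sentence in these two orders, that is, in the language TOTO of [1]. A sequence of random permutations satisfies the *convergence law* if the probability of every sentence has a limit. A *permutation class* is a set of permutations closed under taking patterns. It is *proper* if it omits some permutation, and we give its members of each size the uniform measure.

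### Previous results

Foy and Woods [7] proved that the convergence law fails for uniform permutations. Müller, Skerman and Verstraaten [11] extended this to Mallows permutations with $|1-q|<1/\log^*n$, and proved that the law holds for fixed $q\ne1$.

For proper classes, the known results are all positive. The law holds for:

- layered permutations (Braunfeld and Kukla [4]);
- 231-avoiding permutations (Albert, Bouvel, Féray and Noy [2]);
- 321-avoiding permutations (Özdemir [12]);
- all infinite classes of growth rate below $\kappa\approx2.205$ (Markström and Räty [10]).

Braunfeld and Kukla conjectured that it holds for every proper class. See [2, 6, 10] for discussions of this problem.

There is a structural obstacle to non-convergence. Proofs such as those of [11, 14] define arbitrary finite graphs inside the random structure. This is impossible in a proper class, because such a class has bounded twin-width [3].

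### New results

Throughout, fix $k\ge4$, and let $\pi_n$ be uniform among the permutations of size $n$ avoiding $k\cdots21$.

**Theorem 1.** *For every $\varepsilon>0$ and every computable $g:\mathbb N\to\mathbb N$ there is a sentence $\varphi$ such that each of the following holds for infinitely many $N$:*

1. *$\mathbb P(\pi_n\models\varphi)\ge1-\varepsilon$ for all $N\le n\le g(N)$;*
2. *$\mathbb P(\pi_n\models\varphi)\le\varepsilon$ for all $N\le n\le g(N)$.*

So the conjecture is false, already for the class avoiding the single pattern 4321. Suitable choices of $g$ show that the law also fails in Cesàro mean, and along every infinite decidable set of sizes. Decidability is needed here, since a diagonal argument gives convergence along some subsequence.

Combining Theorem 1 with [12] and symmetry settles all monotone patterns.

**Corollary 2.** *The class avoiding a monotone pattern of length at least two satisfies the convergence law if and only if the length is at most three.*

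**Theorem 3.** *No algorithm separates the sentences with $\mathbb P(\pi_n\models\varphi)\to1$ from the sentences that are false in every permutation. It is also undecidable whether $\mathbb P(\pi_n\models\varphi)$ converges.*

For uniform permutations, the probability of a sentence can oscillate between 0 and 1. Here the $\varepsilon$ in Theorem 1 is necessary.

**Proposition 4.** *For every sentence $\varphi$, either $\liminf\mathbb P(\pi_n\models\varphi)>0$ or $\limsup\mathbb P(\pi_n\models\varphi)<1$.*

### Idea of the proof

The permutation $\pi_n$ consists of $k-1$ increasing layers, which form non-crossing random paths. Moving vertically from one layer to another and then horizontally back is a definable map. Locally it is close to a translation.

With three layers there are two such maps, and they do not quite commute. Their failure to commute encodes letters, and in some places these letters spell out a computation of a Turing machine. A suitable combination of the two translations occasionally changes direction. We show that the last computation before such a place is long, and that its length reveals the rough distance to the nearest end of the permutation. These readings rise and then fall, so a sentence can find the largest one. That reading gives a slowly growing function of $n$ modulo 3.

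The strategy of reading off a slowly growing function of $n$ comes from [9, 14] and is also used in [11]. The non-crossing path picture is that of Hoffman, Rizzolo and Slivken [8], and our paths are the classical Hammersley or shadow lines. The estimates we need for them are proved below.

## 2. Non-crossing staircases

Put $d=k-1\ge3$. Let $\mathrm{av}_n$ be the number of permutations of size $n$ avoiding $k\cdots21$. Regev [13] proved that, for some $c_d>0$,
$$\mathrm{av}_n\sim c_d\,d^{2n}n^{-(d^2-1)/2}.\tag{1}$$
The letters $c,C$ denote positive constants that may change from line to line.

A point belongs to *layer $i$* if the longest decreasing subsequence ending at it has length $i$. The layers form the unique colouring with the following two properties:

- each colour class is increasing;
- each point of colour $i+1$ has a point of colour $i$ above it and to its left.

Indeed, these properties force colours to increase strictly along decreasing subsequences. They also give a decreasing subsequence of length $i$ ending at each point of colour $i$.

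Take $2d$ independent rate-one Poisson processes $x^i_1<x^i_2<\cdots$ and $y^i_1<y^i_2<\cdots$, for $1\le i\le d$. *Line $i$* is the staircase
$$(0,0)\to(x^i_1,0)\to(x^i_1,y^i_1)\to(x^i_2,y^i_1)\to\cdots.$$
Its *points* are the corners $(x^i_j,y^i_j)$. Put $f_i(x)=y^i_j$ for $x^i_j\le x<x^i_{j+1}$, where $x^i_0=y^i_0=0$.

Let $\mathcal E(L_1,L_2,n)$ be the event that:

- for each $i$, the number of $x^i_j\le L_1$ equals the number of $y^i_j\le L_2$;
- these $d$ numbers sum to $n$;
- $f_1\ge\dots\ge f_d$ on $[0,L_1]$.

On this event the points in $[0,L_1]\times[0,L_2]$ form a permutation whose $i$th layer consists of the points of line $i$. Each permutation in our class corresponds to exactly one pair of colour sequences along the two axes. Hence, given the event, the permutation has the law of $\pi_n$, and
$$\mathbb P(\mathcal E(L_1,L_2,n))=\mathrm{av}_n\,d^{-2n}\,\mathbb P(\mathrm{Po}(dL_1)=n)\,\mathbb P(\mathrm{Po}(dL_2)=n).$$

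Put $\gamma=(d^2+1)/2\ge5$. For all $n$ and all $L_1+L_2\ge1$,
$$\mathbb P(\mathcal E(L_1,L_2,n))\le C(L_1+L_2)^{-\gamma}.\tag{2}$$
To see this, note that for a fixed sum the probability is largest when $L_1=L_2$. Then use (1) and $\max_n\mathbb P(\mathrm{Po}(\mu)=n)\le C\mu^{-1/2}$ if $n\ge dL_1/2$, and a Poisson tail bound otherwise.

From now on put
$$L=n/d,\qquad \mathcal E=\mathcal E(L,L,n),\qquad \mathbb P_n=\mathbb P(\,\cdot\mid\mathcal E).$$
By (1) and Stirling's formula,
$$\mathbb P(\mathcal E)\ge cL^{-\gamma}.\tag{3}$$

### Height functions

Use the coordinates *time* $t=(x+y)/2$ and *height* $y-x$. Line $i$ is then the graph of a function $h_i(t)$ with slope $\pm2$. Its slope changes sign, or *turns*, at rate 2. Under $\mathbb P$ the pairs $(h_i,h_i')$ are independent Markov processes. Let $\mathcal F_t$ be their filtration, and write $h=(h_1,\dots,h_d)$. We call the lines *ordered* when $h_1\ge\dots\ge h_d$. Put
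$$U=h_1-h_2,\qquad V=h_2-h_d,\qquad G=U+V.$$

The process $h_i+h_i'/4$ is a martingale with jumps $\pm1$ at rate 2, and it stays within $1/2$ of $h_i$. Its exponential supermartingale gives
$$\mathbb Ee^{\lambda(h_i(t)-h_i(0))}\le e^{1+2\lambda^2t}\qquad(|\lambda|\le1).$$
Using also the martingale central limit theorem [5, Theorem 7.1.4], we obtain the following facts for any initial slopes.

**(F1)** $\mathbb E\exp\big(|h_i(t)-h_i(0)|/\sqrt t\big)\le C$ for $t\ge1$.

**(F2)** As $\ell\to\infty$, the process $(h(\ell t)-h(0))/\sqrt{2\ell}$ converges to standard Brownian motion in $\mathbb R^d$.

**(F3)** For each $M$ there is $c_M>0$ with the following property. For all large $\ell$ and all $\xi\in[-M,M]^d$, with probability at least $c_M$ there are at most $3d\ell$ turns in $[0,\ell]$ and
$$\big\|h(t)-h(0)-t\xi/\sqrt\ell\big\|_\infty\le\sqrt\ell/2\qquad(0\le t\le\ell).$$

Fact (F3) follows from (F2), the full support of Wiener measure, a finite net of vectors $\xi$, and the law of large numbers.

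On $\mathcal E$, *complete* each line by following it to the side $x=L$ and then going up to $(L,L)$. The resulting height functions $\bar h_i$ on $[0,L]$ are ordered and vanish at both ends. The reflection $(x,y)\mapsto(L-y,L-x)$ preserves layers, completed lines and the conditional law of the points. So $\bar h(L-\cdot)$ and $\bar h$ have the same law under $\mathbb P_n$.

## 3. Regular configurations

We first show that conditioning on $\mathcal E$ increases probabilities on $[0,T]$ by at most a power of $T$, uniformly in $n$.

Start the lines at height 0. For $t\ge1$ and $H\ge2$, consider the event that
$$\begin{gathered}h_i\ge h_{i+1}-H\text{ on }[0,t]\ \ (i<d),\qquad |h_i(t)-\zeta|\le H\ \ (i\le d),\\ \text{and the number of turns in }(0,t]\text{ lies in }[\nu,\nu+d].\end{gathered}\tag{4}$$
Let $q(t,H)$ be the supremum of its probability over all initial slopes, real $\zeta$ and integers $\nu$.

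**Lemma 5.** *There is $\beta=\beta(d)\ge\gamma$ such that $q(t,H)\le CH^\beta t^{-\gamma}$.*

*Proof.* We attach an opening and a closing piece to (4) and apply (2). Distances are in the supremum norm. Let $\mathbf e=(-10,-20,\dots,-10d)$.

By (F3) there are $r_0\ge1$ and $c_0>0$ with the following property. Suppose $r\ge r_0$, $r'\in\{r/2,2r\}$, and $h$ starts within $2r$ of $r\mathbf e$. Then, with probability at least $c_0$, during the next $r^2$ time units the lines stay ordered, make at most $3dr^2$ turns, and end within $r'$ of $r'\mathbf e$. The same holds after adding a common constant to all heights.

Let $j\ge1$ be least such that $r=2^jr_0\ge H+2$. Fix initial slopes, $\zeta$ and $\nu$ for which (4) has probability $p>0$. Require the lines of Section 2 to do the following in succession.

1. Stay ordered and be within $r_0$ of $r_0\mathbf e$ at time $10dr_0$, using a bounded number of turns. This has positive probability: each line descends to its target and then zigzags there.
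2. Make $j$ of the doubling steps above, ending within $r$ of $r\mathbf e$.
3. Acquire the prescribed slopes in one time unit, with at most one turn each.
4. Have increments satisfying (4) for the next $t$ time units. The lines stay ordered, because their gaps were at least $8r-4\ge H$. They end within $2r$ of $\zeta\mathbf 1+r\mathbf e$.
5. Make $j$ halving steps, ending within $r_0$ of $\zeta\mathbf 1+r_0\mathbf e$ at a deterministic time $t'\ge t$.
6. Put $L_1=t'-\zeta/2+10dr_0$ and $L_2=t'+\zeta/2+10dr_0$. Each line that is moving vertically turns within distance 1. Every line then moves horizontally past $x=L_1$, and its next vertical segment passes $y=L_2$.

The distances to be covered in step 6 are bounded. By the Markov property, all six steps succeed with probability at least $c\,c_0^{2j}p$.

Suppose they succeed. Every point of line $i+1$ in $[0,L_1]\times[0,L_2]$ has some location on line $i$ weakly above it and to its left. Up to time $t'$ this holds because the lines are ordered. In step 6 it holds because consecutive $y$-coordinates at time $t'$ differ by at least $4r_0>1$. Thus $f_i\ge f_{i+1}$ on $[0,L_1]$, and $\mathcal E(L_1,L_2,n')$ holds for some $n'$.

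There are $O(H^2)$ turns outside step 4, so $n'$ lies in a fixed set of $O(H^2)$ integers. By (2), $c\,c_0^{2j}p\le CH^2t^{-\gamma}$. Since $j\le\log_2H+2$, the lemma follows. ∎

Put $\delta=1/(2\beta)$, and let $D\ge1$ be a constant to be chosen later.

A *profile of size $B$* is a function $\psi:[-B,B]\to[-1,1]$ that takes values in $\{-1,0,1\}$ at the integers and is linear between them. An interval $[t_1-B\ell,t_1+B\ell]$ is a *copy of $\psi$ at scale $\ell$* if there are constants $b_1,b_2,b_d$ such that, for all $|r|\le B$,
$$\begin{aligned}|h_1(t_1+r\ell)-b_1-D\sqrt\ell\,\psi(r)|&\le\sqrt\ell,\\ |h_i(t_1+r\ell)-b_i|&\le\sqrt\ell\qquad(i=2,d).\end{aligned}\tag{5}$$

For an integer $T$, call $h$ *$T$-good* if the following hold. The constant $\theta$ is chosen in Lemma 6.

**(G1)** For all $i$ and all $t,t'\in[0,T]$,
$$|h_i(t)-h_i(t')|\le(\log T)^2\big(1+|t-t'|^{1/2}\big).$$
Also, line 2 makes at most $3T$ turns in $[0,T]$.

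**(G2)** There is no $\rho\in[0,1]$ such that $|U-\rho G|\le\theta|G|$ throughout $[\sqrt T,T]$.

**(G3)** For all integers $\ell\ge T^{\delta/2}$ and $1\le B\le\sqrt{\log T}$, every subinterval of $[0,T]$ of length $\ell^{5/4}$ contains a copy at scale $\ell$ of every profile of size $B$.

**Lemma 6.** *There is $\theta=\theta(d)\in(0,1)$ such that, for every $D$ and all large $T$,*
$$\mathbb P(h\text{ is not }T\text{-good})\le T^{-\beta-2}.$$

*Proof.* **(G1).** Apply (F1) and a union bound at integer times, and use that $h_i$ is 2-Lipschitz. The number of turns is Poisson with mean $2T$. So the failure probability is smaller than every power of $T$.

**(G2).** Put $t_j=4^j\sqrt T$ for $0\le j\le J=\lfloor\log_4\sqrt T\rfloor$, and put $t_{-1}=0$. If (G2) fails, some multiple $\rho\in[0,1]$ of $\theta$ satisfies $|U-\rho G|\le2\theta|G|$ at all the times $t_j$. Fix one of the at most $1+1/\theta$ possible values of $\rho$. For each $1\le j\le J$, one of the following holds:
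$$\text{(i)}\ \ |(U-\rho G)(t_j)|\le2\sqrt{\theta t_j},\qquad\qquad\text{(ii)}\ \ |G(t_j)|\ge\sqrt{t_j/\theta}.$$

Given $h_1$, $h_d$ and the path of $h_2$ up to $t_{j-1}$, alternative (i) confines $h_2(t_j)$ to an interval of length $4\sqrt{\theta t_j}$. By (F2) this has probability at most $2\sqrt\theta$ for large $T$. So (i) holds at least $J/2$ times with probability at most $2^J(2\sqrt\theta)^{J/2}$.

For (ii), put $\xi_j=|G(t_j)-G(t_{j-1})|/\sqrt{t_j}$. Then
$$\sum_{j=0}^J|G(t_j)|/\sqrt{t_j}\le2\sum_{j=0}^J\xi_j.$$
By (F1), $\mathbb E\exp(\sum_j\xi_j)\le C^{J+1}$, with $C$ independent of $\theta$. So (ii) holds at least $J/2$ times with probability at most $C^{J+1}e^{-J/(4\sqrt\theta)}$.

For small enough $\theta$, both bounds are $O(T^{-\beta-3})$.

**(G3).** Fix $\ell$, $\psi$ and an interval of length $2B\ell$. Choose the constants in (5) so that the errors vanish at its left end. Split the interval into $2B$ blocks of length $\ell$.

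Suppose the errors are at most $\sqrt\ell/2$ at the start of a block. By (F3), with conditional probability at least $c=c(d,D)$, they stay at most $\sqrt\ell$ in the block and are again at most $\sqrt\ell/2$ at its end. So, given the past, the interval is a copy of $\psi$ with probability at least $c^{2B}=T^{-o(1)}$.

An interval of length $\ell^{5/4}/2$ contains at least $T^{\delta/9}$ disjoint such trials. They all fail with probability at most $\exp(-T^{\delta/10})$. Now take a union bound over the at most $T^3$ choices of $\ell$, $\psi$ and an integer left endpoint. ∎

Put $R(t)=\min(t,L-t)$. Call a configuration in $\mathcal E$ *$T_0$-regular* if:

- both $\bar h$ and $\bar h(L-\cdot)$ are $T$-good for all integers $T_0\le T\le3L/4$;
- $\bar h_1(t)-\bar h_d(t)\ge R(t)^\delta$ whenever $R(t)\ge T_0$.

**Proposition 7.** *For every $D$ and $\varepsilon>0$ there is $T_0$ such that $\mathbb P_n(T_0\text{-regular})\ge1-\varepsilon$ for all large $n$.*

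*Proof.* Let $\mathcal O$ be the event that each process $x^i$ has an arrival in $(L,L+1]$. It has constant positive probability and is independent of all arrivals in $[0,L]$. Those arrivals determine $\mathcal E$, and they determine $\mathcal F_T$ for $T\le L/2$.

On $\mathcal E\cap\mathcal O$ we have $\bar h_i-2\le h_i\le\bar h_i$ on $[0,L]$, and $h$ makes between $2n$ and $2n+d$ turns there. Let $1\le T\le L/2$. On $\mathcal E\cap\mathcal O$, the increments after time $T$ therefore satisfy (4) with
$$t=L-T,\qquad H=G(T)+2,\qquad\zeta=-h_d(T),$$
and with an $\mathcal F_T$-measurable $\nu$. Also $h=\bar h$ on $[0,T]$. Lemma 5 and (3) give
$$\frac{\mathbb P(\mathcal E\mid\mathcal F_T)}{\mathbb P(\mathcal E)}\le C\,(G(T)+2)^\beta\,\mathbf 1\{h\text{ is ordered on }[0,T]\}.\tag{6}$$

Since $G(T)\le4T$, Lemma 6 and (6) show that, for large $T\le L/2$,
$$\mathbb P_n(\bar h\text{ is not }T\text{-good})\le CT^{-2}.$$
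The same bound holds for $L/2<T\le3L/4$. Indeed, if $h$ is $T$-good, then by (G1) no line reaches $x=L$ by time $T$, so $h=\bar h$ on $[0,T]$. We may thus divide the bound of Lemma 6 by (3).

Next let $T\le L/2$ and $H=2T^\delta$. There are more than $3dT$ turns in $[0,T]$ with probability at most $e^{-cT}$. Summing (4) over integers $|\zeta|\le2T$ and $0\le\nu\le3dT$ gives
$$\mathbb P\big(h\text{ is ordered on }[0,T],\ G(T)\le H\big)\le CT^2q(T,H+1)+e^{-cT}.$$
By Lemma 5 and (6),
$$\mathbb P_n\big(G(T)\le2T^\delta\big)\le CH^{2\beta}T^{2-\gamma}\le CT^{-2}.$$

Sum these bounds over $T\ge T_0$ and use the reflection symmetry. Non-integer times are covered because $G$ is 4-Lipschitz. ∎

The rest of the argument is deterministic.

## 4. The first-order definitions

### Maps and crossings

Each layer is first-order definable. Let $\Lambda$ be layer 2. On $\Lambda$ the orders by $x$, by $y$ and by time agree, and we write $<$ for this order.

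For a point $p$, let $X_i(p)$ be the last point of layer $i$ whose $x$-coordinate is at most $x(p)$. Define $Y_i(p)$ in the same way using $y$-coordinates. Define four maps $\Lambda\to\Lambda$ by
$$u=Y_2\circ X_1,\qquad\bar u=X_2\circ Y_1,\qquad v=X_2\circ Y_d,\qquad\bar v=Y_2\circ X_d.$$
Where a composition is undefined, let it fix its argument.

Put $Q=\lceil3/\theta\rceil$. For $1\le a<Q$ put
$$s_a^+=\bar v^{\,a}\circ u^{Q-a},\qquad s_a^-=\bar u^{\,Q-a}\circ v^a.$$
All these maps are first-order definable.

A point $z\in\Lambda$ with successor $z'$ in $\Lambda$ is a *crossing* if, for some $a$, exactly one of $s_a^+(z)>z$ and $s_a^+(z')>z'$ holds. The least such $a$ is its *type*.

### Tables and marks

Fix a deterministic Turing machine $\mathcal M$, started on a blank one-way infinite tape. If it halts, it repeats its last configuration forever.

A *table* with $m$ rows and width $w$ is the word of length $mw$ listing the first $w$ cells of the configurations at times $0,\dots,m-1$. The head must lie within these cells. Each letter records the tape symbol, the state if the head is present, a flag for the first cell of a row, and the parity of the position in the word. In particular, consecutive letters differ.

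Identify the alphabet with $\{1,\dots,A\}$, and set $D=100A$. For $1\le b\le A$ define a predicate on $\Lambda$ by
$$P_b(p)\iff u(v^{4b}(p))>v^{4b}(u(p)).$$
A point is *lettered* if it satisfies some $P_b$, and its *letter* is the least such $b$.

Let $I$ be an interval of $\Lambda$. A *mark* of $I$ is a lettered point of $I$ that is either the first one in $I$ or has a different letter from the previous one.

### Certificates and readings

Let $s$ be one of the maps $s_a^\pm$. Call $I$ an *$s$-certificate with $m$ rows* if, for some $w$:

**(C1)** its marks $p_0<\dots<p_{mw-1}$ spell the table with $m$ rows and width $w$;

**(C2)** for $j<(m-1)w$, the last mark that is at most $s(p_j)$ is $p_{j+w}$;

**(C3)** $p_{(m-1)w}\ge v(p_0)$.

This is a first-order property of the endpoints of $I$. To see this, let $\sigma(p)$ be the last mark that is at most $s(p)$, and let the flags divide the marks into rows. Then (C1) and (C2) amount to the following first-order conditions:

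- the first row is the initial configuration, parities alternate, and every row contains the head;
- $\sigma$ maps each row except the last onto the next row by an order-preserving bijection;
- the letter at $\sigma(p)$ follows, by the transition rule, from the letters of $p$ and its neighbours in its row.

Condition (C3) is first-order too.

Let $z$ be a crossing of type $a$. Consider all $s_a^+$-certificates and $s_a^-$-certificates $I$ with $\max I\le z$. If there are any, the *reading* at $z$ is the one for which $(\min I,\max I)$ is lexicographically largest. Write $m(z)$ for its number of rows. The state in its last row, which is the state of $\mathcal M$ at time $m(z)-1$, is first-order definable from $z$.

## 5. Readings in a regular configuration

Fix $T_0$ and a $T_0$-regular configuration. From now on $h,U,V,G$ refer to the completed lines, so $U,V\ge0$. "Large" means larger than a constant depending only on $d$, $\mathcal M$ and $T_0$. All error terms are uniform in $n$ and in the configuration.

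Put
$$S_a=(Q-a)U-aV=QU-aG=(Q-a)G-QV.$$
The last expression shows that
$$|S_a|\le G/2\quad\Longrightarrow\quad V\ge G/(2Q).\tag{7}$$

**Lemma 8.** *Let $R=R(t_0)$ be large, and put $G_0=G(t_0)$.*

*(a) For $|t-t_0|\le G_0^{1.7}$ we have $h_i(t)=h_i(t_0)+O(G_0^{0.9})$. Every time interval of length $C\log^4R$ in this window contains a point of each layer.*

*(b) Let $p\in\Lambda$ with $|t(p)-t_0|\le G_0^{1.6}$. Up to $O(G_0^{0.9})$, the maps $u,\bar u,v,\bar v$ change the time of $p$ by $U(t_0),-U(t_0),V(t_0),-V(t_0)$ respectively. Up to the same error, each of the two factors of a map contributes half of the change.*

*(c) For such $p$,*
$$\begin{aligned}x(u(p))&=x(p)+h_1(t(X_1p))-h_2(t(u(p)))+O(\log^4R),\\ x(v(p))&=x(p)+h_2(t(p))-h_d(t(Y_dp))+O(\log^4R).\end{aligned}$$

*Proof.* Apply (G1) with $T=\lfloor3R/2\rfloor$, measuring time from the nearer end. Together with regularity it gives $R^\delta\le G_0\le R^{0.51}$. So the window has length $o(R)$, and the first claim of (a) follows from (G1). A straight segment of duration $\Delta$ satisfies $2\Delta\le(\log T)^2(1+\sqrt\Delta)$, so $\Delta\le\log^4T$. This gives the second claim.

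Along line $i$ both coordinates are nondecreasing. In the window they are
$$x=t-h_i(t_0)/2+O(G_0^{0.9}),\qquad y=t+h_i(t_0)/2+O(G_0^{0.9}).$$
Hence $X_i$, applied to a point of line $j$, changes time by $(h_i(t_0)-h_j(t_0))/2+O(G_0^{0.9})$. The map $Y_i$ changes it by the opposite amount, with the same error. This proves (b).

Finally, $X_i$ changes $x$ by $O(\log^4R)$, and $Y_i$ changes $y$ by $O(\log^4R)$. Since $y-x=h_i(t)$ on line $i$, part (c) follows. ∎

Iterating (b) gives, for $|t(p)-t_0|\le G_0^{1.5}$,
$$t(s_a^\pm(p))=t(p)\pm S_a(t_0)+O(G_0^{0.9}).\tag{8}$$

**Lemma 9.** *If $\tau$ is a large integer and $8\tau^2\le L/2$, then each of the time intervals $[\tau,8\tau^2]$ and $[L-8\tau^2,L-\tau]$ contains a crossing.*

*Proof.* By (G2), the ratio $U/G\in[0,1]$ varies by more than $\theta\ge3/Q$ on $[2\tau,4\tau^2]$. So for some $1\le a<Q$ this interval contains a time with $S_a\le-G$ and a time with $S_a\ge G$. By (8), $s_a^+$ moves the point of $\Lambda$ nearest the first time backwards, and the point nearest the second time forwards. There is a crossing between these two points. The same argument applies at the other end. ∎

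The next lemma is the main construction.

**Lemma 10.** *Let $R_*=R(t_*)$ be large. Let $w$ be even with $6\le w\le3\log\log R_*$, and put $\eta=(2w+1)/w^2$. Suppose that $|S_a(t_*)|=\eta V(t_*)$. Then the time interval $[t_*,t_*+G(t_*)^{1.3}]$ contains an $s_a^+$-certificate or an $s_a^-$-certificate.*

*Proof.* A star denotes the value at $t_*$. Let $s$ be $s_a^+$ or $s_a^-$ according to the sign of $S_a(t_*)$. Put
$$K=w^2/2,\qquad \ell=\lfloor V_*/(10K)\rfloor,\qquad B=100(A+Q)K.$$
Since $\eta<1/2$, (7) gives $V_*\ge G_*/(2Q)$. Also $G_*\ge R_*^\delta$. Therefore $G_*^{0.9}=o(\ell)$ and $\log^4R_*=o(\sqrt\ell)$, and
$$V_*/\ell=10K+o(1),\qquad |S_a(t_*)|/\ell=10w+5+o(1).\tag{9}$$

*The profile.* Let $W_0\cdots W_{2K-1}$ be the table with $w$ rows and width $w$. For $1\le b\le A$ and integers $0\le e\le30K$, put
$$\psi(40Kb+e)=\begin{cases}1&\text{if }e=10(j+1)\text{ for some }j\text{ with }W_j=b,\\-1&\text{otherwise.}\end{cases}$$
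Put $\psi=0$ at all other integers of $[-B,B]$.

Apply (G3) with $T=\lfloor3R_*/2\rfloor$, reflecting time and the profile if $t_*>L/2$. It gives a copy $[t_1-B\ell,t_1+B\ell]$ of $\psi$ inside $[t_*,t_*+\ell^{5/4}]$. For $p\in\Lambda$ put
$$r(p)=\frac{t(p)+U_*/2-t_1}{\ell},$$
and let $I=\{p\in\Lambda:0\le r(p)\le30K\}$. We show that $I$ is an $s$-certificate.

*The letters.* Let $p\in I$. By Lemma 8(b), every point visited while evaluating $P_b(p)$, including $p$ itself, has time between
$$t_1-U_*/2-o(\ell)\quad\text{and}\quad t_1+30K\ell+U_*/2+4AV_*+o(\ell).$$
Since $U_*\le2QV_*$, these times lie in the copy.

Let $p'$ be a visited point of $\Lambda$. When $u$ is applied to $p'$, the intermediate point has time $t(X_1p')=t_1+(r(p')+o(1))\ell$. The profile is 2-Lipschitz. So (5) and Lemma 8(c) give, for each application of $u$ or $v$,
$$\begin{aligned}\big|x(u(p'))-x(p')-(b_1-b_2)-D\sqrt\ell\,\psi(r(p'))\big|&\le3\sqrt\ell,\\ \big|x(v(p'))-x(p')-(b_2-b_d)\big|&\le3\sqrt\ell.\end{aligned}$$

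We have $\psi(r(p))=0$ and, by (9), $r(v^{4b}(p))=r(p)+40Kb+o(1)$. The constant terms cancel between the two sides of $P_b$. There are $2(4b+1)\le10A$ applications in total. Hence
$$\Big|x(u(v^{4b}(p)))-x(v^{4b}(u(p)))-D\sqrt\ell\,\psi(r(p)+40Kb)\Big|\le31A\sqrt\ell.$$
As $D=100A$, the predicate $P_b(p)$ is true when $\psi(r(p)+40Kb)\ge1/2$, and false when $\psi(r(p)+40Kb)=-1$.

It follows that a lettered point $p\in I$ satisfies $|r(p)-10(j+1)|<1$ for some $0\le j<2K$, and its letter is then $W_j$. Conversely, every $p\in\Lambda$ with $|r(p)-10(j+1)|\le1/4$ is lettered. Such points exist by Lemma 8(a).

Consecutive letters of a table differ. So $I$ has exactly $2K$ marks $p_j$, they spell the table, and $|r(p_j)-10(j+1)|<1$. This is (C1).

*The rows.* By (8) and (9),
$$10(j+w+1)+3<r(s(p_j))<10(j+w+1)+7,$$
which gives (C2). Finally,
$$r(v(p_0))<10K+12<20K-10w+9<r(p_{(w-1)w}),$$
which gives (C3). ∎

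A configuration may contain many certificates besides those just constructed. The next lemma holds whichever of them is selected as the reading.

**Lemma 11.** *Every crossing $z$ with $R=R(t(z))$ large has a reading, and*
$$\tfrac15\log\log R\le m(z)-1\le R^4.$$

*Proof.* Let $a$ be the type of $z$. Put $w=2\lfloor\log\log R\rfloor$ and $\eta=(2w+1)/w^2\le3/w$.

Apply (8) to $z$ and its successor. It shows that $|S_a|=O(G^{0.9})$ at time $t(z)$. By (7) and $G\ge R^\delta$,
$$|S_a|<\eta V/2\quad\text{at time }t(z).\tag{10}$$

Define an interval $J$ ending at $t(z)$ by
$$J=\begin{cases}\big[L-\lceil R\rceil^2,\ t(z)\big]&\text{if }t(z)>L/2\text{ and }\lceil R\rceil^2\le L/2,\\[2pt] \big[\sqrt{\lfloor R\rfloor},\ t(z)\big]&\text{otherwise.}\end{cases}$$
In all cases $R^{1/3}\le R(t)\le R^3$ on $J$. Moreover $J$ contains an interval to which (G2) applies, so $U/G$ varies by more than $\theta$ on $J$.

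The inequality $|S_a|\le\eta V$ implies $|U/G-a/Q|\le\eta$, so it cannot hold throughout $J$. By continuity there is a last time $t_*\in J$ with $|S_a|=\eta V$. Using (7),
$$|S_a|\le\eta V\quad\text{and}\quad V\ge G/(2Q)\qquad\text{on }[t_*,t(z)].\tag{11}$$

By Lemma 8(a), $|S_a|\ge\eta V/2$ on $[t_*,t_*+G(t_*)^{1.3}]$. By (10), this interval ends before $t(z)$. By Lemma 10, it contains a certificate for $s_a^+$ or $s_a^-$. So $z$ has a reading. The reading starts no earlier than this certificate, and hence lies in the time interval $[t_*,t(z)]$.

For the upper bound, $m(z)$ is at most the number of points of $\Lambda$ with $R(t)\le R^3$. By (G1) this number is $O(R^3)$.

For the lower bound, let $s$ be the map of the reading and $p_0$ its first mark. Put $t_0=t(p_0)$ and $V_0=V(t_0)$. Lemma 8(b), (8) and (11) give
$$t(v(p_0))=t_0+(1+o(1))V_0,$$
$$t(s(p))-t(p)\le2\eta V_0\qquad\text{for }p_0\le p\le v(p_0).$$
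By (C2), the first marks of successive rows advance in time by at most $2\eta V_0$ until they reach $v(p_0)$. By (C3), they do reach it. Therefore
$$m(z)-1\ge\frac1{3\eta}\ge\frac w9\ge\frac15\log\log R.\qquad∎$$

## 6. Proofs of the main results

### Proof of Theorem 1

*The machine.* Choose an increasing computable function $F$ with
$$F(x)>\max\{\exp\exp(5x),\ 8x^2,\ g(16dx^2)\}.$$
Choose $\mathcal M$ to run forever in phases $0,1,2,\dots$. Phase $j$ occupies the times $[\tau_j,\tau_{j+1})$, the state records $j\bmod15$, and $\tau_{j+1}\ge F(\tau_j)$.

Such a machine exists. At the start of each phase it measures the part of the tape visited so far, and computes the number $x$ of configurations that fit in this part. It then writes on $F(x)$ fresh cells. It never repeats a configuration, so $x$ bounds the time elapsed before the phase.

Write $\lambda(x)=j$ for $\tau_j\le x<\tau_{j+1}$. The machine determines $A$ and $D$. Choose $T_0$ by Proposition 7, and consider a $T_0$-regular configuration.

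By Lemma 11 and the growth of $F$, there is a constant $i_0$ such that every crossing $z$ with $R(t(z))\ge\tau_{5i_0}$ has a reading and satisfies
$$\big|\lambda(m(z)-1)-\lambda(R(t(z)))\big|\le1.\tag{12}$$
Enlarge $i_0$ so that $\tau_{5i_0}\ge T_0$ and Lemma 9 applies to all $\tau\ge\tau_{5i_0}$.

*The sentence.* Give a crossing $z$ the *colour* $c\in\{0,1,2\}$ if it has a reading and
$$\lambda(m(z)-1)\in\{5c-1,\,5c,\,5c+1\}\pmod{15}.$$
Other crossings are uncoloured. Colours are first-order definable, because the state in the last row of the reading records this residue.

Put $N_0=3\tau_{5i_0}$. Call a coloured crossing *visible* if it is not among the first $N_0$ or the last $N_0$ points of $\Lambda$. By (G1), visible crossings have $R\ge\tau_{5i_0}$. Let $\varphi$ be the following sentence.

> There are two visible crossings of colour 2 such that some visible crossing lies strictly between them, and all visible crossings strictly between them have colour 0.

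*Its truth value.* Let $i^*$ be large, put $N=16d\,\tau_{5i^*}^2$, and let $N\le n\le g(N)$. Then
$$8\tau_{5i^*}^2\le L/2<\tau_{5i^*+1}.$$

Consider the crossings with $R\ge\tau_{5i_0}$. Define the *index* of such a crossing to be the integer nearest to $\lambda(R)/5$. By (12), the colour of a coloured crossing is its index modulo 3. Also by (12), a crossing is coloured whenever $5$ divides $\lambda(R)$.

The index lies in $[i_0,i^*]$. It is nondecreasing in time on $[0,L/2]$ and nonincreasing on $[L/2,L]$. Lemma 9 with $\tau=\tau_{5i}$ shows that each half contains a coloured crossing of every index $i\in[i_0,i^*]$. After collapsing repetitions, the indices of the coloured crossings therefore read
$$i_0,\ i_0+1,\ \dots,\ i^*-1,\ i^*,\ i^*-1,\ \dots,\ i_0.$$

The visible crossings form a contiguous part of this sequence. By (G1), the number of points of $\Lambda$ within time $T$ of either end tends to infinity with $T$, uniformly. So for large $i^*$, all coloured crossings of index at least $i^*-1$ are visible.

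Modulo 3, three consecutive terms of the displayed sequence can be $2,0,2$ only at the peak. They are so exactly when $3$ divides $i^*$. Hence every $T_0$-regular configuration satisfies $\varphi$ if $3\mid i^*$, and none does otherwise. Proposition 7 completes the proof. ∎

### Proof of Theorem 3

For an arbitrary machine $\mathcal M$, let $\chi_{\mathcal M}$ say that some certificate contains a halting state. This sentence is computable from $\mathcal M$, since $Q$ depends only on $d$.

If $\mathcal M$ never halts, then $\chi_{\mathcal M}$ is false in every permutation, by (C1).

Suppose $\mathcal M$ halts, and let $\varepsilon>0$. Choose $T_0$ by Proposition 7. Then choose a large $\tau$ such that $\frac15\log\log\tau$ exceeds the halting time. By Lemmas 9 and 11, for large $n$ every $T_0$-regular configuration satisfies $\chi_{\mathcal M}$. Since $\varepsilon$ was arbitrary, $\mathbb P(\pi_n\models\chi_{\mathcal M})\to1$.

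A separating algorithm would therefore decide the halting problem.

Finally, take $\varphi$ from Theorem 1 with $\varepsilon=1/3$ and $g(N)=N$. The probability of $\varphi\wedge\chi_{\mathcal M}$ converges if and only if $\mathcal M$ never halts. ∎

### Proof of Proposition 4

Let $r$ be the quantifier depth of $\varphi$. Our class is closed under the direct sum $\oplus$. The depth-$r$ types of its members, including the empty permutation, form a finite monoid $\mathsf M$ under $\oplus$ [1, Proposition 28].

By the Ehrenfeucht–Fraïssé game for linear orders, the sums of $j$ and of $j+1$ copies of a permutation have the same type when $j\ge2^r$. So $\mathsf M$ contains no nontrivial group.

Let $e$ be an idempotent in the minimal ideal of $\mathsf M$. As in any finite monoid, $e\mathsf Me$ is then a group, so $e\mathsf Me=\{e\}$. Choose $\sigma$ of type $e$. All permutations $\sigma\oplus\pi\oplus\sigma$ in the class have type $e$, and so they agree on $\varphi$. By (1), their total probability is
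$$\mathrm{av}_{n-2|\sigma|}/\mathrm{av}_n\longrightarrow d^{-4|\sigma|}>0.\qquad∎$$

## References

1. M. Albert, M. Bouvel and V. Féray, *Two first-order logics of permutations*, J. Combin. Theory Ser. A 171 (2020).
2. M. Albert, M. Bouvel, V. Féray and M. Noy, *A logical limit law for 231-avoiding permutations*, Discrete Math. Theor. Comput. Sci. 26:1 (2024).
3. É. Bonnet, E. J. Kim, S. Thomassé and R. Watrigant, *Twin-width I: tractable FO model checking*, J. ACM 69 (2022).
4. S. Braunfeld and M. Kukla, *Logical limit laws for layered permutations and related structures*, Enumer. Comb. Appl. 2 (2022).
5. S. Ethier and T. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.
6. V. Falgas-Ravry, K. Markström, E. Räty and F. Skerman, *On first-order limiting probabilities for small permutation classes*, arXiv:2610.34328.
7. J. Foy and A. Woods, *Probabilities of sentences about two linear orderings*, in Feasible Mathematics, Birkhäuser, 1990.
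8. C. Hoffman, D. Rizzolo and E. Slivken, *Scaling limits of permutations avoiding long decreasing sequences*, arXiv:1911.04982.
9. M. Kaufmann and S. Shelah, *On random models of finite power and monadic logic*, Discrete Math. 54 (1985).
10. K. Markström and E. Räty, *Logical isomorphism and logical limit laws for small permutation classes and regular languages*, arXiv:2610.22218.
11. T. Müller, F. Skerman and T. W. Verstraaten, *Logical limit laws for Mallows random permutations*, arXiv:2302.10148.
12. A. Özdemir, *First-order convergence for 321-avoiding permutations*, arXiv:2312.01749.
13. A. Regev, *Asymptotic values for degrees associated with strips of Young diagrams*, Adv. Math. 41 (1981).
14. S. Shelah and J. Spencer, *Zero-one laws for sparse random graphs*, J. Amer. Math. Soc. 1 (1988).
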